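\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Eigenvectors of the square grid plus noise: the sharp threshold,
the standard torus and the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
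\maketitle

\begin{abstract}
Perturb the $n\times n$ discrete torus with uniform boundary conditions by a small
multiple $\sigma$ of a GUE matrix. We show that individual eigenvectors become
Gaussian waves exactly when $n\sigma\to\infty$. The threshold is the same on the
standard torus, for a set of $n$ of density one. We also show that the critical
exponent is unchanged when the GUE is replaced by a Gaussian potential.
\end{abstract}

\tableofcontents

\section{Introduction}

Berry's random wave model \cite{Berry} predicts that eigenfunctions of a chaotic
system are locally Gaussian. The discrete torus is at the opposite extreme, since it
has an eigenbasis of plane waves. Noise mixes plane waves of nearby energies, and
enough mixing should produce Gaussian behaviour.

M\'esz\'aros and Vir\'ag \cite{MV} proved this for the torus with random boundary
conditions plus $n^{-\gamma}$ times a GUE matrix. The empirical measure of the
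eigenvectors converges to the Gaussian wave for $\gamma<1$, and does not for
$\gamma>1$. The first two of their open problems ask whether the GUE can be replaced
by diagonal noise, and whether the random boundary conditions can be removed.

\begin{question}
Where exactly is the transition, and does it persist on the standard torus and under
diagonal noise?
\end{question}

We begin with the definitions.

\medskip
{\bf The discrete torus.} Let $N=n^2$ and $\theta\in[0,1]^2$. Let $\mathcal H$ be
the space of functions $u$ on $\Z^2$ that are multiplied by $e^{2\pi i\theta_j}$
under a shift by $n$ in direction $j$. We use the norm
$\|u\|^2=N^{-1}\sum_{x\in[n]^2}|u(x)|^2$, where $[n]=\{1,\dots,n\}$. The adjacency
operator $A$ has the orthonormal eigenbasis $e_k(x)=e^{ik\cdot x}$, with eigenvalues
\[
\omega(k)=2\cos k_1+2\cos k_2,\qquad
k\in\Lambda=\tfrac{2\pi}{n}(\Z^2+\theta)\bmod 2\pi .
\]
\emph{Uniform boundary conditions} means that $\theta$ is uniform and independent of
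the noise. The \emph{standard torus} is $\theta=0$.

{\bf The noise.} Let $H=A+\sigma W$, where $\sigma=\sigma_n>0$. The matrix $W$ is
indexed by $[n]^2$. It is either a GUE matrix with entries of variance $1/N$, or a
diagonal matrix with independent standard real Gaussian entries. The standard torus
with diagonal noise is the Anderson model. We call it the \emph{real case}, and take
$\mathcal H$ to be real there.

{\bf The Gaussian wave.} Fix $E$ with $0<|E|<4$. Let $\nu$ be the probability
measure on the curve $\{\omega=E\}$ with density proportional to
$1/|\nabla\omega|$. The Gaussian wave $Z$ is the centered Gaussian field on $\Z^2$
with covariance $\int e^{ik\cdot(x-y)}\nu(dk)$. It is real in the real case, and
circularly symmetric complex otherwise.

{\bf Local convergence.} For $u\in\mathcal H$, let $\mathcal L(u)$ be the law of
$u(o+\cdot)$ times a uniform phase, where $o$ is uniform in $[n]^2$. In the real
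case a phase is a sign. Let $\Delta(u)$ be the supremum of
$|\int F\,d\mathcal L(u)-\E F(Z)|$ over functions $F$ that are bounded by $1$ and
$1$-Lipschitz for the norm $(\frac19\sum_x2^{-|x_1|-|x_2|}|f(x)|^2)^{1/2}$.

Throughout, we fix $\delta\in(0,1)$ and assume
\[
\ell=n^{-\delta},\qquad I=[E-\ell,E+\ell],\qquad \sigma\le \ell/\log n .
\]
The eigenvalues $\lambda_j$ of $H$ are almost surely simple. Let $u_j$ be the unit
eigenvectors, with independent uniform phases, and let
$\mathcal J=\{j:\lambda_j\in I\}$. Let $o_n\in\Z^2$ be any deterministic sequence.
We study two statements, both in probability:
\begin{align}
\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\Delta(u_j)&\to0,\tag{W1}\\
\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\delta_{u_j(o_n+\cdot)}
&\to\text{the law of }Z.\tag{W2}
\end{align}
Statement (W2) is the one considered in \cite{MV}. Statement (W1) says that most
eigenvectors are Gaussian waves individually.

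\begin{theorem}\label{t:uniform}
Take GUE noise and uniform boundary conditions.
\begin{itemize}
\item If $n\sigma\to\infty$, then {\rm(W1)} and {\rm(W2)} hold.
\item If $n\sigma$ is bounded, then neither holds along any subsequence.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:standard}
Take GUE noise on the standard torus, and let $\delta<\delta_0$, where $\delta_0>0$
is an absolute constant.
\begin{itemize}
\item If $n\sigma\to\infty$, then {\rm(W1)} and {\rm(W2)} hold along a set of $n$ of
density one. If $\sigma=n^{-\gamma}$ with $0<\gamma<4/5$, and $\delta$ is small
enough, they hold along all $n$.
\item If $n\sigma$ is bounded, then any set of $n$ along which one of them holds has
density zero.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:diagonal}
Take diagonal noise, $\sigma=n^{-\gamma}$, and $\delta$ small enough in terms of
$\gamma$.
\begin{itemize}
\item With uniform boundary conditions, {\rm(W1)} and {\rm(W2)} hold if
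$1/2<\gamma<1$. If $\gamma>1$, neither holds along any subsequence.
\item On the standard torus, if $1/2<\gamma<1$ and $2<|E|<4$, they hold along a set
of $n$ of density one, and along all $n$ if moreover $\gamma<4/5$. If $\gamma>1$,
any set of $n$ along which one of them holds has density zero.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{t:uniform} contains the main theorem of \cite{MV}. It also settles
$\gamma=1$ and all scales between the powers of $n$, gives (W1), and allows every
$\delta<\min(\gamma,1)$. Theorem~\ref{t:standard} answers the question about the
standard torus for almost all $n$. Theorem~\ref{t:diagonal} shows that the critical
exponent for diagonal noise is $1$.
\end{remark}

The convergence proof in \cite{MV} uses the theorem of Benigni \cite{Benigni}, which
rests on the eigenvector moment flow \cite{BY} and needs $n\sigma$ to grow like a
power of $n$. For deformed Wigner and Rosenzweig--Porter matrices see also
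\cite{vSW}, the local laws and eigenstate thermalization of \cite{CEH}, and the
eigenvector statistics of \cite{FSS}. Gaussian waves were obtained on the continuum
torus in \cite{Bourgain}, and for almost eigenvectors of random regular and related
graphs in \cite{BS,DM}. For the two-dimensional Anderson model, \cite{BDH} proves
quantum diffusion and lower bounds on the localization length. We do not know of an
earlier Gaussian limit for its eigenvectors.

Our tool for convergence is Theorem~\ref{t:approx} in Section~\ref{s:statements}. It
applies simultaneously to all approximate eigenvectors, and this makes it stable
under changes of the noise. The proof combines random rotations inside spectral
blocks, as in \cite{Zelditch,CG}, with the net argument from Milman's proof of
Dvoretzky's theorem \cite{MS}. Diagonal noise is reduced to this case by
Theorem~\ref{t:compare}. The idea that a weak potential acts on a thin energy shell
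like a Gaussian ensemble goes back at least to \cite{MPR}.

Both sides of the transition rely on one variance estimate. Call $k$ \emph{generic}
if $\sin k_1\sin k_2(\sin^2k_1-\sin^2k_2)\ne0$. All but finitely many points of
$\{\omega=E\}$ are generic. Fix a smooth $\psi\ge0$ supported in $[-4,4]$ and equal
to $1$ on $[-3,3]$. Fix a smooth probability density $\phi$ supported in $[-1,1]$,
and write $\phi_s=s^{-1}\phi(\cdot/s)$. Given a function $g$, set
\[
g_\ell=g\,\psi\Big(\frac{\omega-E}{\ell}\Big),\qquad
\mu_n=\frac1N\sum_{k\in\Lambda}g_\ell(k)\delta_{\omega(k)},\qquad
V_n=\frac1\ell\,\|(\mu_n-\mu)*\phi_s\|_{L^2(\R)}^2 .
\]
Here $\mu$ is defined like $\mu_n$, with the average over $\Lambda$ replaced by the
average over $(\R/2\pi\Z)^2$.

\begin{theorem}\label{t:variance}
Let $g\ge0$ be smooth and supported in a small enough neighborhood of a generic
point of $\{\omega=E\}$. In the definition of $V_n$ take $\ell=Q^{-\delta}$ and
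$s=K/Q^2$, where $1\le K\le Q^{1/2}$ and $Q$ is large.
\begin{enumerate}
\item[(i)] With uniform boundary conditions, $\E V_Q\le C/K$.
\item[(ii)] If $\theta=0$ and $\delta<\delta_0$, then
$Q^{-1}\sum_{Q\le n<2Q}V_n\le C/K+CQ^{-1/8}$.
\item[(iii)] If $\theta=0$ and $\delta<\delta_0$, then
$V_Q\le C/K+CQ^{-1/8}+CQ^{1+\delta}K^{-5/2}$.
\end{enumerate}
\end{theorem}

Part (i) is Kendall's argument \cite{Kendall}, and is close to the variance estimate
in \cite{MV}. In part (ii), averaging over $n$ turns a lattice point problem into a
count of rational points near a hypersurface. We treat it by the duality method of
Huang \cite{Huang}, which has a precursor in \cite{RS}. We need his bound without
the logarithmic factor and for shifted lattices, so we prove this version.

\subsection{Open problems}

Our results fall short of the natural statements in two ways.

\begin{problem}
Remove the exceptional set of $n$ from Theorem~\ref{t:standard}. It would suffice to
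prove the bound of Theorem~\ref{t:variance}(ii) for every $n$. This is close to the
conjecture of \cite{MV} on sums of four roots of unity, which we do not prove.
\end{problem}

\begin{problem}
Extend Theorem~\ref{t:diagonal} to $0<\gamma\le1/2$, and on the standard torus to
$0<|E|\le2$. The first extension would imply delocalization on all polynomial length
scales for the two-dimensional Anderson model.
\end{problem}

\section{Statements of the perturbation results}\label{s:statements}

Write $t=\sigma^2$. In this section $\theta=\theta_n$ and an energy
$\lambda\in I$, which may depend on $n$, are deterministic. Given a scale
$s\ge\max(t,1/N)$, put
\[
K=Ns,\qquad \kappa=t/s,\qquad D=\frac{A-\lambda}s,\qquad X=\frac{\sigma W}s,
\qquad Y=D+X.
\]
Here $W$ is a GUE matrix, or in the real case a GOE matrix with off-diagonal
variance $1/N$. We write $\hat X$ and $\hat Y$ for the same objects built from
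diagonal noise. Let $D_k=(\omega(k)-\lambda)/s$ and $P_L^\perp=\one(|D|>L)$. We use
the notation
\[
\tau(M)=K^{-1}\Tr M,\qquad \|M\|_2^2=\tau(M^*M),\qquad m_D(z)=\tau((D-z)^{-1}),
\]
and $\|M\|$ is the operator norm. Let $\varrho>0$ be the density of states of $\Z^2$
at $E$, and let $\Gamma=\{z\ne0:|\Re z|\le\Im z\}$. The regularity conditions are
the following.
\begin{enumerate}
\item[(R1)] $s=t$, $K\to\infty$, and
$K^{-1}\sum_{k\in\Lambda}\delta_{(k,D_k)}\to\varrho\,\nu\otimes dx$ vaguely.
\item[(R2)] $|m_D|\le B$ on $\Gamma$, for a constant $B\ge1$.
\end{enumerate}

\begin{theorem}[Approximate eigenvectors are Gaussian waves]\label{t:approx}
Assume {\rm(R1)} and {\rm(R2)}. For all $L,\beta>0$ there is $\eps>0$ such that the
following holds with probability tending to one. Every unit vector $v$ with
\[
\|P_L^\perp v\|\le\beta\quad\text{and}\quad
\|\one(|Y-y|>\eps)v\|\le\beta\ \text{ for some }y\in[-1,1]
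\]
satisfies $\Delta(v)\le20\beta$.
\end{theorem}

Let $S=S(\lambda,w)=\{k\in\Lambda:|\omega(k)-\lambda|\le w\}$. A pair $(k,k')\in S^2$
is \emph{good} if $k'\ne\pm k$ and no other pair in $S^2$ has difference $k-k'$. In
the real case we allow the one exception $(-k',-k)$. The other pairs in $S^2$ are
\emph{bad}.

\begin{theorem}[Comparison with diagonal noise]\label{t:compare}
Assume {\rm(R1)} and {\rm(R2)}. Let $L=n^{5\eps}$ for some fixed $\eps>0$. Assume
that $Lt\to0$ and that $S(\lambda,Lt)$ has at most $K^2/L$ bad pairs. Then $Y$ and
$\hat Y$ can be coupled so that $\|f(\hat Y)-f(Y)\|_2\to0$ in probability for every
$f\in C_c(\R)$.
\end{theorem}

\section{Preliminaries}

The constants $c,C>0$ do not depend on $n$. We write $\ee(x)=e^{2\pi ix}$, and
$\|x\|_\Z$ for the distance from $x$ to $\Z$.

\subsection{Standard estimates}

We use the Gaussian Poincar\'e and concentration inequalities, and the following
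three facts.

A centered Gaussian Hermitian $N\times N$ matrix $M$ satisfies
\cite[Theorem 4.1]{Tropp}
\begin{equation}\label{e:tropp}
\PP(\|M\|\ge x)\le2N\exp\big(-x^2/(2\|\E M^2\|)\big).
\end{equation}

The nontangential maximal Cauchy transform is of weak type $(1,1)$, see
\cite[Chapter III]{Garnett}. That is, for a finite measure $\alpha$ on $\R$,
\begin{equation}\label{e:weak}
\Big|\Big\{\lambda:\sup_{z\in\Gamma}\Big|\int\frac{\alpha(dx)}{x-\lambda-z}\Big|>B
\Big\}\Big|\le\frac{C\alpha(\R)}B .
\end{equation}

Let $f$ be smooth on a bounded open set $U\subset\R^3$, with $\nabla f$ a
diffeomorphism onto its image. Let $w$ be smooth and supported in a fixed compact
subset of $U$. Define $f^*(\nabla f(x))=x\cdot\nabla f(x)-f(x)$ and
$w^*(\nabla f(x))=w(x)$, and set $w^*=0$ outside $\nabla f(U)$. Then $f^{**}=f$ and
$w^{**}=w$. By stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Hormander}, for
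$T\ge c$ and $y\in\R^3$,
\begin{equation}\label{e:stat}
\int w(x)\ee\big(T(f(x)-y\cdot x)\big)dx
=c_f(y)w^*(y)\frac{\ee(-Tf^*(y))}{T^{3/2}}
+O\Big(\frac{\|w\|_{C^r}}{T^{5/2}(1+|y|)^4}\Big).
\end{equation}
Here $c_f$ is bounded and $r\ge4$ is an absolute constant. The bounds are uniform
over compact families of $f$.

\subsection{Level curves and eigenvalue counts}

The level curves of $\omega$ near $E$ are closed, convex and symmetric under
$k\mapsto-k$. Their curvature is a nonzero multiple of
$(\cos k_1+\cos k_2)(1-\cos k_1\cos k_2)$, so it does not vanish. If intervals $I'$
shrink to $E$ and $n|I'|\to\infty$, then comparison with an integral gives
\begin{equation}\label{e:riemann}
\frac1{N|I'|}\sum_{k\in\Lambda:\ \omega(k)\in I'}h(k)\to\varrho\,\nu(h)
\end{equation}
for continuous $h$, uniformly in $\theta$. By \eqref{e:tropp}, we have
$\|\sigma W\|\le C\sigma\sqrt{\log n}=o(\ell)$ with probability $1-O(n^{-3})$. On
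this event Weyl's inequality gives
\begin{equation}\label{e:weyl}
\#\{j:|\lambda_j-E|\le(1+o(1))\ell\}=(2+o(1))\varrho N\ell .
\end{equation}

\subsection{Gaussian fields}

Translations act unitarily on $\mathcal H$ and preserve the law of $H$. From the
definition, $|\Delta(u)-\Delta(v)|\le\|u-v\|$. Laws whose coordinates have uniformly
bounded second moments are tight for the weighted norm. For such laws, $\Delta\to0$
is therefore equivalent to convergence of the finite-dimensional distributions.

\begin{lemma}\label{l:gauss}
Let $P_1,\dots,P_p$ be mutually orthogonal spectral projections of $A$, of ranks
$b_i$, with $p$ fixed. Assume that the uniform measure on the momenta $k$ of each
$P_i$ tends to $\nu$. Let $g_i$ be independent standard Gaussian vectors in the
ranges of the $P_i$. Then $\E\Delta(\sum_i\alpha_ig_i/\sqrt{b_i})\to0$, uniformly
over unit vectors $\alpha\in\R^p$.
\end{lemma}

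\begin{proof}
The sum is a stationary Gaussian field whose spectral measure $\sum_kp_k\delta_k$
tends to $\nu$. Since $\nu$ has no atoms, $\sum p_k^2\to0$. For independent uniform
roots $o,o'$, the covariance of the values at $o+x$ and $o'+x'$ has mean square
$\sum p_k^2$. So the fields seen from $o$ and $o'$ converge jointly to two
independent copies of $Z$. The second moment method finishes the proof.
\end{proof}

\section{The spectrum of the discrete torus}

\subsection{Rational points near a hypersurface}

For $f$ and $w\ge0$ as in \eqref{e:stat}, define
\[
\mathcal N_{f,w}(Q)=\sup_{\vartheta\in\R^4}\ \frac1{Q^3}
\sum_{\substack{(a,n)\in(\Z^3\times\Z)+\vartheta\\Q\le n\le2Q}}
\frac{w(a/n)}{(1+Q\|nf(a/n)\|_\Z)^2}.
\]

\begin{lemma}\label{l:huang}
For $Q\ge c$ we have
$\mathcal N_{f,w}(Q)\le C\big(\int w+Q^{-1/4}\|w\|_{C^r}\big)$, uniformly over
compact families of $f$.
\end{lemma}

\begin{proof}
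Let $1\le J\le Q$ be an integer. The function $(1+Q\|x\|_\Z)^{-2}$ is majorized by a
trigonometric polynomial of degree less than $J$ with coefficients $O(1/J)$. Indeed,
take $C/J$ times the sum of the Fej\'er kernel and its shift by $1/(2J)$. We also
majorize the range of $n$ by a smooth weight $\Omega(n/Q)$.

The frequency $j=0$ contributes $O\big(\frac QJ(\int w+\|w\|_{C^r}/Q)\big)$ to
$\mathcal N_{f,w}(Q)$. Negative frequencies are handled by conjugation. For
$j\ge1$, Poisson summation gives
\[
\sum_aw(a/n)\ee(jnf(a/n))=n^3\sum_{m\in\Z^3}\ee(m\cdot\vartheta')
\int w(x)\ee\big(n(jf(x)-m\cdot x)\big)dx,
\]
where $\vartheta'$ is the shift of $a$. Apply \eqref{e:stat} with $T=nj$ and
$y=m/j$. Summing the main terms over $n$ by parts twice, we get
\[
\Big|\sum_{a,n}\Omega(n/Q)w(a/n)\ee(jnf(a/n))\Big|
\le\frac{CQ^{5/2}}{j^{3/2}}\sum_m\frac{w^*(m/j)}{(1+Q\|jf^*(m/j)\|_\Z)^2}
+CQ^{3/2}j^{1/2}\|w\|_{C^r}.
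\]
Group $j$ into dyadic ranges $[J',2J']$, and use $Q\ge J'$. With
$b(Q)=\int w+Q^{-1/4}\|w\|_{C^r}$, this yields
\[
\mathcal N_{f,w}(Q)\le\frac{CQ}Jb(Q)
+\frac C{JQ^{1/2}}\sum_{J'\le J\text{ dyadic}}J'^{3/2}\mathcal N_{f^*,w^*}(J').
\]
The integrals of $w$ and $w^*$ are comparable, and so are their $C^r$ norms. Hence
the same inequality holds with $(f,w)$ and $(f^*,w^*)$ exchanged.

Take $J=\lfloor\eps Q\rfloor$. If both counts are at most $Mb(J')$ for all
$J'\le J$, then both are at most $(C/\eps+C\eps^{1/4}M)b(Q)$ at $Q$. Fix $\eps$ with
$C\eps^{1/4}\le1/2$. Then take $M\ge2C/\eps$ large enough to cover the trivial range
$Q\le2/\eps$. The lemma follows by induction.
\end{proof}

\subsection{The variance -- the proof of Theorem~\ref{t:variance}}

{\bf Part (i).} Let $n=Q$ and $h=g_\ell\,\phi_s(\lambda-\omega)$. As a function of
$\theta$, the average of $h$ over $\Lambda$ has Fourier coefficients $\hat h(nm)$,
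$m\in\Z^2$. We have $h=g\cdot(b\circ\omega)$ with $\|b\|_{L^1}\le C$ and
$\|b'\|_{L^1}\le C/s$. The Fourier transform of a smooth density on a level curve is
$O(|\xi|^{-1/2})$, because the curvature does not vanish. Applying this and the
coarea formula to $h$ and to $\nabla h$ gives
$|\hat h(\xi)|\le C|\xi|^{-1/2}(1+s|\xi|)^{-1}$. So
\[
\Var\big(\mu_n*\phi_s(\lambda)\big)
\le C\sum_{m\ne0}\frac1{n|m|(1+sn|m|)^2}\le\frac C{n^2s}=\frac CK .
\]
The variance vanishes unless $|\lambda-E|\le5\ell$, which proves (i).

\medskip
{\bf Parts (ii) and (iii).} Let $Q/2\le n\le3Q$. In this proof we measure momenta in
units of $2\pi$. Let $\Phi=\phi*\phi(-\cdot)$ and
\[
\Psi(k,q)=g_\ell(k)g_\ell(k+q)\Phi_s\big(\omega(k+q)-\omega(k)\big)\ge0 .
\]
Expand the square in $V_n$. The density of $\mu$ has derivative $O(1/\ell)$, so the
cross term is a Riemann sum with error $O(\ell^{-1}/Q)$. Therefore
\begin{equation}\label{e:expand}
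\ell V_n=\frac1{n^4}\sum_{k,q\in\Z^2/n}\Psi(k,q)-\iint\Psi+O(\ell^{-1}/Q).
\end{equation}

\emph{Step 1: decomposition in $q$.} Take a nonnegative partition of unity
$1=\chi_0(q)+\sum_\rho\chi(q/\rho)$. Here $\chi_0$ is supported in
$\{|q|<1/(3Q)\}$, $\chi$ is supported in an annulus, and $\rho\ge c/Q$ runs over
powers of $2$. Only $\rho\le\rho_0$ contribute, where $\rho_0$ is small if the
support of $g$ is. The part $\chi_0$ of the sum contains only $q=0$, and is at most
$C\ell/K$. The corresponding part of the integral is nonnegative, and we drop it.

For the other parts, put $q=\rho y$ and
$F_\rho(k,y)=(\omega(k+\rho y)-\omega(k))/\rho$. This function is smooth up to
$\rho=0$. Near a generic point, its zero set in the annulus is a graph
$y_2=f_\rho(x)$, where $x=(k_1,k_2,y_1)$ and $|y_1|\asymp1$. In the original units,
\[
f_0=-y_1\frac{\sin k_1}{\sin k_2},\qquad
|\det\nabla^2f_0|=\Big|\frac{y_1\sin k_1(\sin^2k_1-\sin^2k_2)}{\sin^5k_2}\Big|\ne0,
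\qquad \nabla_kf_0\ne0 .
\]
After a finite partition of unity in $y$, the $f_\rho$ thus form a compact family
to which \eqref{e:stat} applies, and $|\nabla_kf_\rho|\ge c$.

\emph{Step 2: Poisson summation.} Put $\eps=s/\rho\le CQ^{-1/2}$. Apply Poisson
summation in $(k,y)$, and substitute $y_2=f_\rho(x)+\eps z$. The $\rho$-part of the
sum in \eqref{e:expand} becomes
\begin{equation}\label{e:poisson}
\rho\sum_{m\in\Z^2\times\rho\Z}\ \sum_{j\in\rho\Z}
\int\tilde w(x,nj\eps)\,\ee\big(n(jf_\rho(x)-m\cdot x)\big)dx,
\end{equation}
where
\[
\tilde w(x,\zeta)=\int g_\ell(k)g_\ell(k+\rho y)\chi(y)\,
\Phi\big(F_\rho(k,y)/\eps\big)\ee(\zeta z)\,dz .
\]
The integrand is supported in $|z|\le C$. Its $z$-derivatives are bounded, since
$\rho\eps=s\le\ell$. Hence for $i\le2$,
\[
|(\zeta\partial_\zeta)^i\tilde w(x,\zeta)|\le\frac{Cw(x)}{(1+|\zeta|)^8},\qquad
\|\tilde w(\cdot,\zeta)\|_{C^r}\le\frac{C\ell^{-r}}{(1+|\zeta|)^8}.
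\]
Here $w$ is a smooth cutoff that equals $1$ on the support, with $\int w\le C\ell$
and $\|w\|_{C^r}\le C\ell^{-r}$.

The term $(m,j)=0$ is the $\rho$-part of $\iint\Psi$. By integration by parts, the
other terms with $j=0$ contribute at most
\[
C\ell^{-r}\rho\sum_{m\ne0}(Q|m|)^{-4}\le C\ell^{-r}\rho\,(Q\rho)^{-4}.
\]
By conjugation it remains to treat $j>0$. We apply \eqref{e:stat} with
$T=nj\ge c$. Put $j_0=1/(Q\eps)=\rho Q/K$. Since
$\sum_m(1+|m|/j)^{-4}\le C(1+j)^2j/\rho$, the error terms add up to at most
\[
C\ell^{-r}Q^{-5/2}\sum_{j\in\rho\Z,\,j>0}\frac{(1+j)^2}{j^{3/2}(1+j/j_0)^8}
\le C\ell^{-r}\big(Q^{-5/2}\rho^{-3/2}+\rho^{1/2}Q^{-1}\big).
\]
Summed over $\rho$, both contributions are $O(\ell^{-r}/Q)$.

\emph{Step 3: the main terms.} A main term vanishes unless $m/j$ is a value of
$\nabla f_\rho$. This forces $|m|\le Cj$ and $(m_1,m_2)\ne0$, hence $j\ge c$. There
are $O(\rho^{-2}J^4)$ such terms with $J\le j\le2J$. Taking absolute values, their
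total is at most
\[
C\sum_{J\ge c\text{ dyadic}}\frac{\rho^{-1}J^4}{(QJ)^{3/2}(1+J/j_0)^8}
\le C\rho^{3/2}QK^{-5/2}.
\]
Summing over $\rho$ gives
$\ell V_n\le C\ell/K+C\ell^{-r}/Q+CQK^{-5/2}$.

For (ii), we first average over $n$ with a smooth weight that majorizes $[Q,2Q]$.
This is allowed because $V_n\ge0$. After two summations by parts, the average of the
main term with index $(m,j)$ is at most
\[
\frac{C\rho}{(Qj)^{3/2}(1+j/j_0)^8}\cdot
\frac{w^*(m/j)}{(1+Q\|jf_\rho^*(m/j)\|_\Z)^2}.
\]
The index set is a union of $\rho^{-2}$ translates of $\Z^4$. We apply
Lemma~\ref{l:huang} to $(f_\rho^*,w^*)$ on each translate. For $J>Q$, replacing $Q$
by $J$ in the last denominator costs a factor $(J/Q)^2\le(J/j_0)^2$. The total is
therefore at most
\[
C\sum_{J\ge c\text{ dyadic}}
\frac{\rho^{-1}J^3(\ell+\ell^{-r}J^{-1/4})}{(QJ)^{3/2}(1+J/j_0)^6}
\le C\rho^{1/2}\ell K^{-3/2}+C\rho^{1/4}\ell^{-r}Q^{-1/4}.
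\]
Summing over $\rho$, the average of $V_n$ is at most $C/K+C\ell^{-r-1}Q^{-1/4}$.
Both (ii) and (iii) follow, with $\delta_0=1/(8r+8)$. \qed

\subsection{Regularity at a random energy}

In this subsection $\lambda$ is uniform on $I$ and independent of everything else.

\begin{lemma}\label{l:R2}
For every $\theta$, every $s$ and all large $B$, condition {\rm(R2)} fails with
probability at most $C/B$.
\end{lemma}

\begin{proof}
We must bound the Stieltjes transform of $N^{-1}\sum_k\delta_{\omega(k)}$ on
$\lambda+\Gamma$. Split this measure with the cutoff
$\psi_1(x)=\psi((x-E)/\ell)$. The part near $E$ has mass $O(\ell)$, so
\eqref{e:weak} applies to it.

The other part is the average over $\Lambda$ of $h(\omega(k))$, where
$h(x)=(1-\psi_1(x))/(x-\lambda-z)$. Since $|h'(x)|\le C/(\ell^2+(x-E)^2)$, this
average differs from the integral by $O(1/(n\ell))$. The integral is the difference
of two Stieltjes transforms. The first is that of the density of states of $\Z^2$,
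and is bounded because this density is smooth near $E$. The second is that of a
measure of mass $O(\ell)$, and \eqref{e:weak} applies again.
\end{proof}

\begin{proposition}\label{p:regular}
Assume $\delta<\delta_0$ if $\theta=0$.
\begin{enumerate}
\item[(i)] If $n\sigma\to\infty$, then {\rm(R1)} holds in probability for uniform
boundary conditions. For $\theta=0$ it holds in probability along a set of $n$ of
density one, and along all $n$ if $\sigma=n^{-\gamma}$, $\gamma<4/5$ and $\delta$ is
small enough.
\item[(ii)] If $n\sigma$ is bounded, there is $s\ge t$ with $1\le Ns\le C$ and
$\PP(\min_k|D_k|\le1)\ge1/2$. This holds for all large $n$ with uniform boundary
conditions. For $\theta=0$ it holds for infinitely many $n$ in any given set of
positive upper density.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose countably many $g$ as in Theorem~\ref{t:variance} whose span is dense in
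$L^1(\nu)$. We first find $s=o(t)$ such that $V_n\to0$ in probability for each of
them. For uniform boundary conditions, let $K\to\infty$ slowly in
Theorem~\ref{t:variance}(i). For $\theta=0$, let $Q$ run over powers of $2$, and let
$K\to\infty$ slowly in (ii). The Ces\`aro means of $V_n\ge0$ then tend to zero. By a
diagonal argument, $V_n\to0$ for all $g$ along one set of density one. For
$\gamma<4/5$, use (iii) with $K=n^{2/5+\eps}$, where $\eps$ is small and
$\delta<\eps$.

On $[E-2\ell,E+2\ell]$ we have $\mu*\phi_s\to\varrho\nu(g)$ uniformly. So
$\mu_n*\phi_s\to\varrho\nu(g)$ in $L^1$ of the normalized Lebesgue measure on this
interval. Let $\chi\in C_c(\R)$ and $\chi_t=t^{-1}\chi(\cdot/t)$. We have
$t=o(\ell)$, $\|\chi_t*\phi_s-\chi_t\|_{L^1}\to0$ and $\mu_n(\R)=O(\ell)$. Hence
$\mu_n*\chi_t(\lambda)\to\varrho\nu(g)\int\chi$ in probability. This is (R1) for the
test function $g(k)\chi(-x)$.

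For any continuous $h$, \eqref{e:riemann} gives
\[
\limsup\ \E\,\frac1{Nt}\sum_k\Big|h(k)\,\chi\Big(\frac{\lambda-\omega(k)}t\Big)\Big|
\le\varrho\,\nu(|h|)\int|\chi| .
\]
So the convergence extends to all continuous $g$ by approximation in $L^1(\nu)$.

(ii) Fix one $g$ with $\nu(g)>0$, and let $K$ be a large constant. For uniform
boundary conditions, $\E V_n\le C/K$. A set of positive upper density occupies a
proportion $c>0$ of infinitely many dyadic blocks. For $\theta=0$, each large such
block contains an element of the set with $V_n\le C/(cK)$. If $K$ is large enough,
then $s\ge t$, and Chebyshev's inequality gives $\mu_n*\phi_s(\lambda)>0$ with
probability at least $1/2$.
\end{proof}

\subsection{Repeated differences}

Let $\operatorname{bad}(\lambda,w)$ be the number of bad pairs in $S(\lambda,w)$.
The next lemma is proved in the appendix.

\begin{lemma}\label{l:bad}
Let $1/N\le w=o(1/n)$. Assume uniform boundary conditions, or the real case with
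$|E|>2$. There is an event $\Theta$, depending only on $\theta$ and of probability
$1-o(1)$, such that
\[
\E\,\one_\Theta\int_I\operatorname{bad}(\lambda,w)\,d\lambda
\le C(Nw)^2\Big((nw)^{1/28}+\frac1{Nw}\Big).
\]
\end{lemma}

\section{Approximate eigenvectors of the GUE-perturbed torus}

In this section $\theta$ and $\lambda$ are deterministic. Let $G(z)=(Y-z)^{-1}$ and
$m(z)=\E\tau(G(z))$.

\subsection{The resolvent}

\begin{lemma}\label{l:resolvent}
Assume {\rm(R2)}.
\begin{enumerate}
\item[(i)] There is $\eta_0=\eta_0(B)\ge1$ such that
$\E\|\one(|Y|\le2\eta_0)e_k\|^2\ge1/4$ whenever $|D_k|\le1$.
\item[(ii)] Assume also {\rm(R1)}. Then $\tau(f(Y))\to\varrho\int f$ in probability
for $f\in C_c(\R)$. Moreover, for fixed $z$ with $\Im z>0$ and fixed $L\ge1$,
\[
\limsup\|\E G(z)\|\le\frac1{\pi\varrho},\qquad
\limsup\E\tau\big(P_L^\perp\Im G(i)\big)\le\frac{C_B}L .
\]
\end{enumerate}
\end{lemma}

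\begin{proof}
Let $\eta=\Im z$ and $R=(D-z-\kappa m)^{-1}$. Gaussian integration by parts gives
\[
\E G=R(1+\mathcal E),\qquad
\mathcal E=\kappa\,\E[(\tau(G)-m)G]+\frac\kappa K\E G^2 ,
\]
where the last term is present only for the GOE. Put $p=\E\|G\|_2^2=\Im m/\eta$. By
the Poincar\'e inequality, $\Var\tau(G)\le Cp/(K\eta)^2$. Hence
\begin{equation}\label{e:sce}
\|\mathcal E\|\le\frac{C(1+\sqrt p)}{K\eta^2},\qquad
|m-m_D(z+\kappa m)|\le\|R\|_2\|\mathcal E\|_2
\le\frac{C(p+\sqrt p)}{K\eta}\|R\|_2 .
\end{equation}

(i) Let $z=i\eta$ with $\eta\ge\eta_0$, where $\eta_0$ is a large multiple of $B$.
Suppose that $|m|\le\eta$. Then $p\le1$, $z+\kappa m\in\Gamma$ and
$\|R\|_2^2\le B/\eta$. So \eqref{e:sce} gives $|m|\le2B$. By continuity from
$\eta=\infty$, we have $|m(i\eta)|\le2B$ for all $\eta\ge\eta_0$. For $|D_k|\le1$ it
follows that
\[
\eta_0\,\E\langle e_k,\Im G(i\eta_0)e_k\rangle=1+O(B/\eta_0)\ge1/2 .
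\]
Since $\eta_0^2/(y^2+\eta_0^2)\le\one(|y|\le2\eta_0)+1/5$, the claim follows.

(ii) Condition (R2) implies
\begin{equation}\label{e:count}
\#\{k:|D_k|\le x\}\le2BKx\qquad\text{for all }x>0.
\end{equation}
Together with (R1), this gives $\Im m_D(z)\to\pi\varrho$ for every $z$. The
functions $m_D$ and $m$ map the upper half-plane to itself and are bounded at
$i\eta_0$, so they are locally bounded. After passing to a subsequence, $m_D$
therefore converges locally uniformly to a constant $m_0$ with $\Im m_0=\pi\varrho$
and $|m_0|\le B$.

Since $K\to\infty$, \eqref{e:sce} gives $m(z)\to m_0$ and
$\|\E G(z)-(D-z-m_0)^{-1}\|\to0$. The variance bound gives $\tau(G(z))\to m_0$ in
probability. This proves the first two claims. Finally,
\[
\E\tau\big(P_L^\perp\Im G(i)\big)\to
\pi\varrho-\varrho\int_{-L}^L\Im\frac{dx}{x-i-m_0}\le\frac{C_B}L .\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{t:approx}}

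We may assume that $\beta<1/10$ and $L\ge1$. The constants below do not depend on
$\eps$, $\beta$ or $L$. Put $\eta=\eps^{1/4}$, and take $\eps$ so small that
$3\eps/\beta\le\eta$.

Let $P_i=\one(i\eps\le D<(i+1)\eps)$, for the finitely many $i$ such that this
interval meets $[-L,L]$. Let $P=\sum_iP_i$. By (R1), $P_i$ has rank
$b_i\sim\varrho\eps K$ and satisfies the assumption of Lemma~\ref{l:gauss}.

We round the diagonal by setting $\tilde Y=\eps\lfloor D/\eps\rfloor+X$. Then
$\|\tilde Y-Y\|\le\eps$. The law of $\tilde Y$ is invariant under conjugation by the
group $\mathcal U$ that acts by an arbitrary unitary on the range of each $P_i$ and
by the identity on the range of $1-P$. In the real case, read orthogonal for
unitary. Fix $y'\in\eps\Z\cap[-2,2]$, and let
$\Pi=\one(|\tilde Y-y'|\le3\eps/\beta)$, with range $\mathcal V$.

\emph{Step 1: $\mathcal V$ is small and is spread over the blocks.} We claim that,
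with probability tending to one,
\begin{equation}\label{e:spread}
\dim\mathcal V\le C\eps K/\beta,\qquad \max_i\|P_i\Pi\|^2\le C\eps^{1/4}.
\end{equation}
The first bound follows from Lemma~\ref{l:resolvent}(ii) and Weyl's inequality. For
the second, let $z=y'+i\eta$. For a fixed unit vector $f$, the quantity
$\langle f,\Im G(z)f\rangle$ is a $C\eta^{-2}K^{-1/2}$-Lipschitz function of the
underlying standard Gaussians. So it exceeds its mean by $x$ with probability at
most $\exp(-cx^2\eps K)$. The unit sphere in the range of $P_i$ has a $1/4$-net of
size $\exp(C\eps K)$. Taking $x$ to be a large constant and using
Lemma~\ref{l:resolvent}(ii), we get $\|P_i\Im G(z)P_i\|\le C$ with probability
tending to one. Now $\Pi\le2\eta\,\Im(\tilde Y-z)^{-1}$ and
$\|(\tilde Y-z)^{-1}-G(z)\|\le\eps/\eta^2\le1$. This proves \eqref{e:spread}.

\emph{Step 2: rotating one vector.} Condition on $\mathcal V$ satisfying
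\eqref{e:spread}, and let $U$ be an independent Haar element of $\mathcal U$. Let
$f\in\mathcal V$ be a unit vector, and put $\alpha_i=\|P_if\|$. With $g_i$ as in
Lemma~\ref{l:gauss}, we can write $PUf=\sum_i\alpha_ig_i/\|g_i\|$. Put
$\xi=\sum_i\alpha_ig_i/\sqrt{b_i}$. Then
\[
\Delta(Uf)\le\|(1-P)f\|
+\Big(\sum_i\alpha_i^2\big(1-\|g_i\|/\sqrt{b_i}\big)^2\Big)^{1/2}+\Delta(\xi).
\]
By Lemma~\ref{l:gauss}, the sum of the last two terms has mean at most
$1-\|Pf\|+o(1)\le\|(1-P)f\|+o(1)$, uniformly in $f$. As a function of $(g_i)$, this
sum is Lipschitz with constant
$2\max_i\alpha_i/\sqrt{b_i}\le C(\eps^{3/4}K)^{-1/2}$. Hence
\[
\PP\big(\Delta(Uf)>2\|(1-P)f\|+2\beta\big)\le\exp(-c\beta^2\eps^{3/4}K).
\]

\emph{Step 3: the union bound.} The unit sphere of $\mathcal V$ has a $\beta$-net of
size at most $(3/\beta)^{C\eps K/\beta}$. If $\eps$ is small in terms of $\beta$,
the bound of Step 2 holds on the whole net with probability tending to one. The
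subspace $U\mathcal V$ has the same law as $\mathcal V$, and
$\|(1-P)Uf\|=\|(1-P)f\|$. Thus, with probability tending to one,
\[
\Delta(f)\le2\|P_L^\perp f\|+5\beta\qquad\text{for all unit }f\in\mathcal V,
\]
simultaneously for the finitely many $y'$.

Now let $v$ be as in the theorem, and choose $y'$ with $|y'-y|\le\eps$. The vector
$v'=\one(|Y-y|\le\eps)v$ satisfies $\|(\tilde Y-y')v'\|\le3\eps$, so
$\|(1-\Pi)v'\|\le\beta$. Hence $v$ is within $4\beta$ of a unit vector
$f\in\mathcal V$. We conclude that
$\Delta(v)\le4\beta+2\cdot5\beta+5\beta\le20\beta$. \qed

\section{Diagonal noise -- the proof of Theorem~\ref{t:compare}}

We work in the basis $(e_k)$. Then $\hat X_{kk'}$ is a multiple of the Fourier
coefficient of the potential at $k-k'$. These coefficients are Gaussian, and are
independent apart from conjugation under $q\mapsto-q$. The entries of $X$ are
independent apart from Hermitian symmetry and, in the real case, the relation
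$X_{kk'}=X_{-k',-k}$.

If $(k,k')$ is good, then $k-k'\ne k'-k$, since otherwise $(k',k)$ would have the
same difference. It follows that the entries indexed by good pairs have the same
joint law in $X$ and in $\hat X$. In both matrices they are circular complex
Gaussians of variance $1/K$, independent up to the listed symmetries. Couple the
matrices so that these entries agree, and put $\Xi=\hat X-X$.

Let $\eta=n^\eps$, so that $L=\eta^5$. Put $R=(D-i\eta)^{-1}$ and $P=1-P_L^\perp$.
By \eqref{e:count},
\begin{equation}\label{e:traces}
\tau(|R|)\le C\log n,\qquad \|R\|_2^2\le C,\qquad \|P_L^\perp R\|_2^2\le C/L .
\end{equation}
For any function $M$ of $D$ we have $\E\hat XM\hat X=\E XMX=\tau(M)$, except that
the GOE has an additional term $M/K$. So \eqref{e:tropp} gives, with probability
tending to one,
\begin{equation}\label{e:born}
\big\||R|^{1/2}X|R|^{1/2}\big\|\le C\eta^{-1/2}\log n ,
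\end{equation}
and the same bound for $\hat X$. The Neumann series then yields
\[
(Y-i\eta)^{-1}=R-RXR+RXRXR+O(\eta^{-5/2}\log^3n)
\]
in operator norm, and likewise for $\hat Y$. We compare the explicit terms in the
norm $\|\cdot\|_2$.

The entries of $\Xi$ have variance $O(1/K)$ and vanish on good pairs. By
\eqref{e:traces} and the bound on the number of bad pairs,
\[
\E\|R\Xi R\|_2^2+\E\big\|R\Xi P|R|^{1/2}\big\|_2^2\le CL^{-1}\log n .
\]
This handles the first-order term. In the second-order term, split the middle factor
as $R=PR+P_L^\perp R$. The difference of the first parts is
$R\Xi PR\hat XR+RXPR\Xi R$. It is controlled by the last display and
\eqref{e:born}.

For the second parts, note that in either model an entry is correlated with only
$O(1)$ entries of any given row or column. By Wick's formula, each entry of
$XP_L^\perp RX$ has variance at most
$CK^{-1}\|P_L^\perp R\|_2^2\le C/(KL)$. Therefore
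\[
\E\big\|RXP_L^\perp RXR-\tau(P_L^\perp R)R^2\big\|_2^2\le C/L ,
\]
and the same holds for $\hat X$.

We have shown that $(\hat Y-i\eta)^{-1}-(Y-i\eta)^{-1}=M_1+M_2$, where
$\eta^2(\|M_1\|_2+\|M_2\|)\to0$ in probability. For fixed nonreal $z$, the resolvent
identity gives
\[
(\hat Y-z)^{-1}-(Y-z)^{-1}
=\frac{\hat Y-i\eta}{\hat Y-z}\,(M_1+M_2)\,\frac{Y-i\eta}{Y-z},
\]
and the outer factors have norm $O(\eta)$. The functions $(x-z)^{-1}$ span a dense
subspace of $C_0(\R)$. So for every $f\in C_c(\R)$ we can write
$f(\hat Y)-f(Y)=M_1'+M_2'$, with $\|M_1'\|_2+\|M_2'\|\to0$ in probability.

Let $\hat\Pi$ be the spectral projection of $\hat Y$ onto the support of $f$. Apply
the last decomposition to a function $f_1\in C_c(\R)$ that equals $1$ on this
support. We get
\[
\|\hat\Pi\|_2=\|f_1(\hat Y)\hat\Pi\|_2\le\|f_1(Y)\|_2+o(1)+o(1)\|\hat\Pi\|_2 .
\]
By Lemma~\ref{l:resolvent}(ii), $f(\hat Y)-f(Y)$ thus has rank at most $CK$ with
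probability tending to one. Hence its norm $\|\cdot\|_2$ is at most
$\|M_1'\|_2+C\|M_2'\|\to0$. \qed

\section{Large perturbations of the torus}

We now prove the convergence parts of Theorems~\ref{t:uniform}, \ref{t:standard}
and~\ref{t:diagonal}. For GUE noise set $\hat Y=Y$, so that
$\hat Y=(H-\lambda)/t$ in all cases. Its eigenvalues are
$y_j=(\lambda_j-\lambda)/t$. Fix a finitely supported function $q$ on $\Z^2$, and
put
\[
\chi_j=\exp\Big(i\Re\sum_xq(x)u_j(o_n+x)\Big),\qquad
\varphi=\E\exp\Big(i\Re\sum_xq(x)Z(x)\Big).
\]

\begin{lemma}\label{l:fixed}
Let $\theta$ and $\lambda$ be deterministic. Assume {\rm(R1)} and {\rm(R2)}, and for
diagonal noise the assumptions of Theorem~\ref{t:compare}. Then, in probability,
\[
\frac1K\#\{j:|y_j|\le1\}\to2\varrho,\qquad
\frac1K\sum_{|y_j|\le1}\Delta(u_j)\to0,\qquad
\frac1K\sum_{|y_j|\le1}(\chi_j-\varphi)\to0 .
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l:resolvent}(ii) and
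Theorem~\ref{t:compare}. Fix $\beta>0$, choose $L$ with $C_B/L\le\beta^4$, and take
$\eps$ from Theorem~\ref{t:approx}. Divide $[-1,1]$ into finitely many cells of
length at most $\eps$. Call an index $j$ \emph{typical} if $y_j$ lies in a cell with
center $y$ and
\[
\|P_L^\perp u_j\|\le\beta/2,\qquad \|\one(|Y-y|>\eps)u_j\|\le\beta/2 .
\]

Let $f\in C_c(\R)$ equal $1$ on a cell and vanish outside $[y-\eps,y+\eps]$. Then
\[
\frac1K\sum_{y_j\in\text{cell}}\|\one(|Y-y|>\eps)u_j\|^2
\le\|f(\hat Y)-f(Y)\|_2^2\to0 .
\]
If instead $f=1$ on $[-1,1]$, then
\[
\frac1K\sum_{|y_j|\le1}\|P_L^\perp u_j\|^2\le\|P_L^\perp f(\hat Y)\|_2^2
\le C\tau\big(P_L^\perp\Im G(i)\big)+o(1).
\]
By Markov's inequality, with probability $1-O(\beta)-o(1)$ all but $\beta K$ of the
indices with $|y_j|\le1$ are typical. By Theorem~\ref{t:approx}, typical indices
have $\Delta(u_j)\le20\beta$. Since $\beta$ is arbitrary, the second claim follows.

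For the third claim, we may replace $o_n$ by a uniform root and multiply all $u_j$
by a common uniform phase. This does not change the joint law of the
$(y_j,\chi_j)$. Let $\E'$ denote the average over this root and phase. If $j\ne j'$
are typical and in the same cell, then Theorem~\ref{t:approx} also applies to the
unit vector $(u_j-u_{j'})/\sqrt2$. Since $Z$ is Gaussian, we get
\[
\E'\chi_j=\varphi+O(\beta),\qquad \E'\chi_j\overline{\chi_{j'}}=\varphi^2+O(\beta).
\]
So for a cell with $M$ typical indices, the sum of $\chi_j-\varphi$ over these
indices has second moment at most $4M+C\beta M^2$. Sum over the cells and let
$\beta\to0$.
\end{proof}

Now let $\lambda$ be uniform on $I$, and let $n$ run over the set given by
Proposition~\ref{p:regular}(i). Then (R1) holds in probability, and the constant in
(R2) is tight by Lemma~\ref{l:R2}. For diagonal noise with $1/2<\gamma<1$, both $nt$
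and $1/K$ are negative powers of $n$. Lemma~\ref{l:bad} with $w=Lt$ and
$L=n^{5\eps}$ gives
\[
\E\,\one_\Theta\operatorname{bad}(\lambda,Lt)
\le Cn^\delta K^2L^2\big((nLt)^{1/28}+K^{-1}\big)=o(K^2/L),
\]
provided that $\delta$ and $\eps$ are small in terms of $\gamma$.

It follows that the conclusions of Lemma~\ref{l:fixed} hold for random
$(\theta,\lambda)$ as well. Otherwise we could select, along a subsequence,
deterministic values that satisfy its assumptions with a fixed $B$ and violate its
conclusion.

Let $h_j\ge0$ be one of the quantities $2-\Delta(u_j)$, $1\pm\Re\chi_j$ and
$1\pm\Im\chi_j$. Let $\bar h$ be $2$, $1\pm\varphi$ and $1$, respectively. We have
shown that $K^{-1}\sum_{|\lambda_j-\lambda|\le t}h_j\to2\varrho\bar h$ in
probability. Since the $h_j$ are nonnegative and do not depend on $\lambda$,
averaging over $\lambda$ gives
\[
\frac1{N\ell}\sum_{|\lambda_j-E|\le\ell+t}h_j\ge2\varrho\bar h-o(1)
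\]
in probability. By \eqref{e:weyl}, the average of $h_j$ over $\mathcal J$ is at
least $\bar h-o(1)$. The first choice of $h_j$ gives (W1). The other choices show
that the average of $\chi_j$ over $\mathcal J$ tends to $\varphi$ for every $q$,
which is (W2). \qed

\section{Small perturbations}

It remains to prove the non-convergence parts. Following \cite{MV}, we distinguish
the eigenvectors from $Z$ by their largest local Fourier coefficient. Let
\[
T_M(f)=\sup_{p\in\R^2}\Big|M^{-2}\sum_{x\in[M]^2}f(x)e^{-ip\cdot x}\Big|,\qquad
a(u)=\max_{k\in\Lambda}|\langle e_k,u\rangle| .
\]

\begin{lemma}\label{l:fourier}
If {\rm(W1)} or {\rm(W2)} holds along a subsequence, then
$\E\frac1{|\mathcal J|}\sum_{j\in\mathcal J}a(u_j)\to0$ along it.
\end{lemma}

\begin{proof}
In both cases the measure $\E\frac1{|\mathcal J|}\sum_j\mathcal L(u_j)$ tends to the
law of $Z$. For (W2) this uses translation invariance. Let $u$ be a unit vector. The
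average of $M^{-2}\sum_{x\in[M]^2}u(o+x)e^{-ik\cdot(o+x)}$ over $o\in[n]^2$ equals
$\langle e_k,u\rangle$. Hence $a(u)\le\int T_M\,d\mathcal L(u)$. Also
$\int T_M^2\,d\mathcal L(u)\le1$, which gives uniform integrability. So the upper
limit of the expectation in the lemma is at most $\E T_M(Z)$, for every $M$.

For $f=Z$ and fixed $p$, the Gaussian variable in the definition of $T_M$ has
variance at most $C\int\min(1,(M|k-p|)^{-2})\,\nu(dk)\le C/M$. By Bernstein's
inequality, the supremum over $p$ is at most twice the maximum over a grid of
$O(M^2)$ points. Thus $\E T_M(Z)\le C\sqrt{\log M/M}\to0$.
\end{proof}

Assume that $n\sigma$ is bounded, and take $n$ and $s$ from
Proposition~\ref{p:regular}(ii). Let $\lambda$ be uniform on $I$, and let $B$ be
large. By Lemma~\ref{l:R2}, with probability at least $1/3$ condition (R2) holds and
some $k$ has $|D_k|\le1$. We claim that, conditionally on such $(\theta,\lambda)$,
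\begin{equation}\label{e:mass}
\E\sum_{|\lambda_j-\lambda|\le2\eta_0s}|\langle e_k,u_j\rangle|^2\ge\frac14 .
\end{equation}
For GUE noise this is Lemma~\ref{l:resolvent}(i).

For diagonal noise and $\gamma>1$, we have $\kappa\le n^{2-2\gamma}$. Let
$R=(D-i)^{-1}$. As in \eqref{e:born},
$\||R|^{1/2}\hat X|R|^{1/2}\|\le C\sqrt\kappa\log n\to0$ with probability tending to
one. So $\|(\hat Y-i)^{-1}-R\|\to0$, and hence $\|f(\hat Y)-f(D)\|\to0$ in
probability for $f\in C_c(\R)$. The left side of \eqref{e:mass} then tends to $1$.

Now $a(u_j)\ge|\langle e_k,u_j\rangle|^2$. The energy $\lambda$ is within
$2\eta_0s$ of an endpoint of $I$ with probability $o(1)$. Averaging \eqref{e:mass}
over $(\theta,\lambda)$ therefore gives
\[
\frac{4\eta_0s}{2\ell}\,\E\sum_{j\in\mathcal J}a(u_j)\ge\frac1{16}
\]
for large $n$. Since $s\le C/N$, \eqref{e:weyl} shows that
$\E\frac1{|\mathcal J|}\sum_{j\in\mathcal J}a(u_j)\ge c$. For uniform boundary
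conditions this holds for all large $n$. For $\theta=0$ it holds for infinitely many
$n$ in any set of positive upper density. By Lemma~\ref{l:fourier}, the proofs of
Theorems~\ref{t:uniform}, \ref{t:standard} and~\ref{t:diagonal} are complete. \qed

\appendix
\section{The proof of Lemma~\ref{l:bad}}

A given pair lies in $S(\lambda,w)^2$ for a set of $\lambda$ of measure at most
$2w$. In particular, pairs with $k'=\pm k$ contribute $O(Nw)$ to the integral. For
any other bad pair $(k,k')$ there is a second pair $(p,p')\in S^2$ with the same
difference, which in the real case is not $(-k',-k)$. Write
\[
k=x+a+b,\quad k'=x+a-b,\quad p=x-a+b,\quad p'=x-a-b,
\]
where $a,b\in\frac\pi n\Z^2\setminus\pi\Z^2$. Taking signed sums of the four values
of $\omega$, we obtain
\begin{align}
\textstyle\sum_i\cos x_i\cos a_i\cos b_i&=\lambda/2+O(w),\label{e:a1}\\
\textstyle\sum_i\sin x_i\sin a_i\cos b_i&=O(w),\label{e:a2}\\
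\textstyle\sum_i\sin x_i\cos a_i\sin b_i&=O(w),\label{e:a3}\\
\textstyle\sum_i\cos x_i\sin a_i\sin b_i&=O(w).\label{e:a4}
\end{align}
Below, $q=k-k'=2b$, distances are taken modulo $2\pi$, and $\sin x$ and $\cos x$ are
understood coordinatewise.

\subsection{The real case with $|E|>2$}

The two terms $v_1,v_2$ in \eqref{e:a1} have the same sign, and $|v_i|\ge c$. By
\eqref{e:a2}--\eqref{e:a4}, the three vectors $(\sqrt{|v_i|}\tan z_i)_{i=1,2}$,
$z\in\{x,a,b\}$, have pairwise inner products $O(w)$. Among three lines in the
plane, two make an angle of at most $\pi/3$. So two of the vectors have lengths with
product $O(w)$.

We have $x\in\frac\pi n\Z^2\setminus\pi\Z^2$, because $p'\ne-k$. Thus all three
lengths are at least $c/n$, and two of them are $O(nw)$. Hence $b$ or $x+a$ is within
$O(nw)$ of $\pi\Z^2$. That is, $|k-k'|\le Cnw$ or $|k+k'|\le Cnw$.

By the symmetry $k'\mapsto-k'$, it suffices to count the pairs with
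$0<|q|\le Cnw$. Put $y=k-b$, with $|b|=|q|/2$. Then
$|\sum_i\sin b_i\sin y_i|\le w$ and $|\cos y_i|\ge c$. The last sum has a partial
derivative of size at least $c|q|$. So each $q$ admits at most
$Cn(1+nw/|q|)\le CNw/|q|$ values of $k$. The sum over $q$ is at most $CN^2w\cdot nw$.
Multiplying by $2w$ proves the lemma in this case.

\subsection{Uniform boundary conditions}

Put $\alpha=(nw)^{1/7}$ and
\[
T(z)=\cos b_1\sin b_2\sin z_1\cos z_2-\cos b_2\sin b_1\sin z_2\cos z_1 .
\]
Call $(k,k')$ \emph{degenerate} if one of $|\sin2b_1|$, $|\sin2b_2|$,
$|\sin^2b_1-\sin^2b_2|$ and $|T(k-b)|$ is less than $\alpha$. The expected number of
points of $\Lambda$ in a set is $N/(2\pi)^2$ times its area.

\emph{Degenerate pairs.} Both $k$ and $k'$ are within $O(w)$ of the same strictly
convex level curve, and $|q|\ge c/n\gg w$. So
$|\nabla\omega(k)-\nabla\omega(k')|\ge c|q|$. The function $\omega(k)-\omega(k-q)$
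has $O(1)$ intervals of monotonicity on each line parallel to an axis. Hence, for
fixed $q$, the possible $k$ have area $O(w/|q|)$, and those in a disc of radius
$O(\alpha)$ have area $O(\alpha w/|q|)$.

We have $\det(\nabla\omega(k),\nabla\omega(k'))=-8T(k-b)$. So $|T(k-b)|<\alpha$
forces $|q|\le C\alpha$ or $|k+k'|\le C\alpha$. In the second case $k$ lies in one of
four discs of radius $O(\alpha)$. The first case and the three conditions on $b$
select a proportion $O(\sqrt\alpha)$ of all $q$. The sum of $1/|q|$ over such a set
is $O(N\alpha^{1/4})$. Degenerate pairs therefore contribute
$O((Nw)^2\alpha^{1/4})$, as required.

\emph{Nondegenerate pairs.} View \eqref{e:a2} and \eqref{e:a3} as a linear system
for $\sin x$, and \eqref{e:a2} and \eqref{e:a4} as a linear system for $\sin a$. The
determinants are $T(a)$ and $T(x)$, so
\[
|T(a)|\,|\sin x|\le Cw,\qquad |T(x)|\,|\sin a|\le Cw .
\]
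Recall that $|T(x+a)|\ge\alpha$. If $|\sin a|\le c\alpha$, then
$|T(x)|\ge\alpha/2$ and $|\sin a|\le Cw/\alpha=o(1/n)$. This contradicts
$a\notin\pi\Z^2$. If $|\sin x|\le c\alpha$, then similarly $|\sin x|\le Cw/\alpha$.
Since $2x=k+p'$, this gives $\dist(2\theta,\Z^2)\le Cnw/\alpha=o(1)$. Let $\Theta$
be the event that this last inequality fails. On $\Theta$ we have
\begin{equation}\label{e:nondeg}
|\sin x|,\ |\sin a|\ge c\alpha,\qquad |\cos x|\ge c,\qquad
|T(a)|,\ |T(x)|\le Cw/\alpha ,
\end{equation}
where the bound on $\cos x$ comes from \eqref{e:a1}.

For fixed $b$ and $a_2$, the function $T(a)$ is a sinusoid in $a_1$ of amplitude at
least $\alpha^2/4$. Since $w/\alpha^3\le1/n$, each $b$ admits only $O(n)$ values of
$a$ modulo $2\pi$.

Fix $a$ and $b$. We bound the area of the possible $x$. One of \eqref{e:a2} and
\eqref{e:a3} has the form $\xi\cdot\sin x=O(w)$ with $|\xi|\ge c\alpha$. Equation
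\eqref{e:a4} has the form $\xi'\cdot\cos x=O(w)$ with $|\xi'|\ge c\alpha^2$. So
$\xi$ is nearly perpendicular to $\sin x$, and $\xi'$ to $\cos x$. The Jacobian of
$x\mapsto(\xi\cdot\sin x,\xi'\cdot\cos x)$ is therefore
\[
\pm\frac{|\xi|\,|\xi'|}{|\sin x|\,|\cos x|}(v_1^2-v_2^2)+O(w/\alpha),\qquad
v=(\sin x_1\cos x_2,\ \sin x_2\cos x_1).
\]
We have $|v|^2\ge|\sin x|^2|\cos x|^2/2\ge c\alpha^2$. By the bound on $T(x)$, the
vector $v$ is within $O(w/\alpha^3)$ of a multiple of
$(\sin b_1\cos b_2,\sin b_2\cos b_1)$. The latter vector has length at most $1$, and
the squares of its coordinates differ by $\sin^2b_1-\sin^2b_2$. Hence
$|v_1^2-v_2^2|\ge c\alpha^3$, and the Jacobian is at least $c\alpha^6$ in absolute
value.

By B\'ezout's theorem, each point has $O(1)$ nondegenerate preimages under this map.
So the possible $x$ have area $O(w^2/\alpha^6)$. There are $O(Nn)$ choices of
$(a,b)$. The nondegenerate pairs thus contribute at most
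\[
Cw\cdot N\cdot Nn\cdot w^2\alpha^{-6}=C(Nw)^2\alpha . \qquad\qed
\]

\end{document}
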